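# Two-phase instabilities and nonlinear stability of one-phase waves for nonlinear Schrödinger equations with full dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the nonlinear Schrödinger equation with full dispersion, Sprenger, Hoefer and Ilan formally derived an instability index for two-phase waves. They interpreted it as a nonlinear instability mechanism for linearly stable one-phase waves. Here the two-phase waves are constructed, and the index is proved to decide their spectral modulational stability. The nonlinear stability of one-phase waves is shown to obey different criteria. A gap between the phase velocities of the two linear branches gives stability for all time, whatever the sign of the index. An isolated explosive triad gives instability: localized perturbations that are arbitrarily small in every Sobolev norm grow to a fixed amplitude on arbitrarily large sets. For the defocusing cubic nonlinearity the triad coefficient never vanishes. Consequently, every strictly linearly stable one-phase wave is nonlinearly unstable for polynomial dispersion of odd degree and for a model of finite-depth water waves. For convex polynomial dispersion, every such wave is nonlinearly stable.

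## 1 Introduction

This paper concerns the full-dispersion nonlinear Schrödinger (FDNLS) equation
$$i\psi_t=\Omega(D)\psi+f'(|\psi|^2)\psi,\qquad D=-i\partial_x. \tag{1}$$
The dispersion relation $\Omega$ is real and smooth, with $|\Omega^{(j)}(\xi)|\le C_j(1+|\xi|)^{m-j}$ for some integer $m\ge1$. The function $f$ is real analytic on $(0,\infty)$. Equation (1) models optical pulses and water waves whose spectra are too broad for a quadratic approximation of $\Omega$.

Amiranashvili and Tobisch [2] determined when its one-phase (plane wave) solutions are linearly stable. Sprenger, Hoefer and Ilan [1] assumed that two-phase solutions exist and derived their Whitham modulation equations [3]. They obtained an index $\Delta_{\rm SPMI}$ that can predict unstable two-phase waves near a linearly stable one-phase wave. They also read a negative index as a nonlinear instability of the one-phase wave. Their analysis is formal and is supported by simulations.

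Rigorous links between Whitham theory and spectra are known for second-order Schrödinger equations [4, 5], and Section 2 follows the same principle. Landau's criterion [6] and the energy method for plane waves [7] are classical. So is the explosive growth of resonant waves with energies of opposite signs [8]. For localized NLS states, nonlinear instability caused by negative-energy modes was studied in [9, 10].

Our instability proof uses high-order approximate solutions, an idea of Grenier [11]. It combines them with power-logarithmic series [12], an expansion about a singular manifold [13] and estimates in the Wiener algebra [14]. These tools have to be adapted, because there is no exponentially growing mode and the linearization has a Jordan block at zero wavenumber.

### 1.1 Linear stability of one-phase waves

The one-phase wave is $\sqrt\rho\,e^{i\theta_1}$, where $\theta_1=\bar ux-\gamma t$ and $\gamma=\Omega(\bar u)+f'(\rho)$. Substituting $\psi=\sqrt\rho\,e^{i\theta_1}(1+v)$ gives
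$$iv_t=L(D)v+G'(\eta)(1+v),\qquad \eta=|1+v|^2-1, \tag{2}$$
where
$$L(k)=\Omega(\bar u+k)-\Omega(\bar u),\qquad G(\eta)=\frac{f(\rho+\rho\eta)-f(\rho)}{\rho}-f'(\rho)\eta .$$
Let $M$ and $N$ be the even and odd parts of $L$. Put $g_j=\rho^{j-1}f^{(j)}(\rho)$, $g=g_2$ and $\alpha=3+2g_3/g$. The *cubic nonlinearity* $f'(\rho)=\rho$ has $g=\rho$ and $\alpha=3$.

We assume throughout that the wave is *strictly linearly stable*:
$$g>0,\qquad \Omega''(\bar u)>0,\qquad M(k)>0\ \ (k\ne0),\qquad \liminf_{|k|\to\infty}M(k)>0. \tag{H}$$
Define
$$S=\sqrt{M(M+2g)},\qquad r=\sqrt{\frac{M}{M+2g}},\qquad \omega_0=N+S .$$
Then $c\min(|k|,1)\le r(k)<1$. For $v=p+iq$, equation (2) reads
$$\begin{aligned}(\partial_t+iN(D))p&=M(D)q+2gpq+\cdots,\\ (\partial_t+iN(D))q&=-(M(D)+2g)p-g(\alpha p^2+q^2)+\cdots,\end{aligned}\tag{3}$$
up to cubic terms. The linear flow multiplies $\hat p+ir\hat q$ by $e^{-i\omega_0t}$. Its modes are
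$$(p,q)=(r,-i)\,b\,e^{i(kx-\omega_0(k)t)}+\text{c.c.},\qquad k\neq0. \tag{4}$$
On functions proportional to $e^{i(Kx-Wt)}$, the linear part of (3) is a matrix with determinant
$$\mathcal D(K,W)=S(K)^2-(W-N(K))^2 .$$
For $k>0$, the fast and slow phase velocities are $c_\pm(k)=(N\pm S)/k$.

### 1.2 Main results

Two questions are left open in [1]. *Does the index decide the modulational stability of actual two-phase solutions? Can a linearly stable one-phase wave really be nonlinearly unstable, and does the index tell us when?*

Theorem 1 answers the first question affirmatively. Theorem 2 gives a criterion for nonlinear stability, and Theorem 3 gives one for nonlinear instability. Together they show that the instability does occur, but that a negative index does not imply it. For the three continuum models of [1] they classify every wave satisfying (H):

| Dispersion | Range of (H) | One-phase wave |
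|---|---|---|
| third order | $\bar u>0$ | nonlinearly unstable |
| fourth order | $\bar u\ne0$ | nonlinearly stable |
| finite-depth water waves | $\bar u>0$ | nonlinearly unstable |

### 1.3 Outline of this manuscript

Section 2 treats two-phase waves and their index. Section 3 proves the two nonlinear criteria, and Section 4 applies them. Section 5 describes what remains open.

## 2 Modulation theory for two-phase waves

### 2.1 Weakly nonlinear two-phase wavetrains

We seek $\psi=e^{i\theta_1}U(\theta)$, where $\theta=kx-\omega t$ and $U$ is $2\pi$-periodic. In this section $D=-i\partial_\theta$, and $\langle\cdot\rangle$ is the mean in $\theta$. The profiles are the critical points of
$$\mathcal S=\big\langle U^*(\Omega(\bar u+kD)-\gamma-\omega D)U+f(|U|^2)\big\rangle .$$
Fix $k\ne0$, whose sign selects the fast or the slow branch. Assume that
$$\mathcal D(nk,n\omega_0(k))\ne0\ \ (n\ge2),\qquad |\Omega(\bar u+nk)-n\omega_0(k)|\ge c|n|^m\ \ (|n|\text{ large}). \tag{5}$$
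The Euler–Lagrange map from $H^m$ to $L^2$ is then smooth in $U$ and in $P=(\bar u,k,\gamma,\omega)$, and its derivative is Fredholm of index zero.

Define $\rho$ as a function of $P$ by $f'(\rho)=\gamma-\Omega(\bar u)$. We work with profiles satisfying $U(-\theta)=U(\theta)^*$:
$$U=\sqrt\rho\,(1+p+iq),\qquad p=\sum_{n\ge0}p_n\cos n\theta,\qquad q=\sum_{n\ge1}q_n\sin n\theta .$$
Let $\mathcal S_0=f(\rho)-\rho f'(\rho)$, $M_n=M(nk)$ and $N_n=N(nk)$. Then
$$\begin{aligned}\frac{\mathcal S-\mathcal S_0}{\rho}={}&2gp_0^2+\tfrac12\sum_{n\ge1}\big[(M_n+2g)p_n^2+M_nq_n^2-2(n\omega-N_n)p_nq_n\big]\\&+\big\langle 2g(\tfrac\alpha3p^3+pq^2)+\tfrac g2(p^2+q^2)^2+2g_3p^2(p^2+q^2)+\tfrac23g_4p^4+\cdots\big\rangle .\end{aligned}$$
At $\omega=\omega_0$, the kernel of the quadratic part is $(p_1,q_1)=a(r,1)$. We eliminate the other components by Lyapunov–Schmidt reduction. At order $a^2$ they are driven by the terms
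$$ga^2\big[(\alpha r^2+1)p_0+\tfrac12ep_2+rq_2\big],\qquad e=\alpha r^2-1 .$$
The reduced action is even in $a$, by the symmetry $\theta\mapsto\theta+\pi$. It is therefore a smooth function of $I=\rho ra^2$:
$$\mathcal S_0+(\omega_0-\omega)I+\tfrac12\beta I^2+O\big((\omega-\omega_0)^2I+|\omega-\omega_0|I^2+I^3\big).$$
With $\nu=2\omega_0-N_2$, the coefficient $\beta$ is given by
$$\begin{aligned}4\rho r^2\beta={}&\tfrac g2(3r^4+2r^2+3)+2g_3r^2(3r^2+1)+2g_4r^4-g(\alpha r^2+1)^2\\&-g^2\,\frac{M_2e^2+4\nu re+4(M_2+2g)r^2}{\mathcal D(2k,2\omega_0)} .\end{aligned}\tag{6}$$
The implicit function theorem now gives a four-parameter family of solutions, with $\omega=\omega_0+\beta I+O(I^2)$. If $\beta\ne0$, the family is parameterized by $P$, and the critical value is
$$\mathcal L(P)=\mathcal S_0-\frac{(\omega-\omega_0)^2}{2\beta}+(\omega-\omega_0)^3\times(\text{a smooth function of }P). \tag{7}$$

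### 2.2 Characteristic velocities

The modulation equations are
$$\partial_T\mathcal L_\gamma=\partial_X\mathcal L_{\bar u},\quad \partial_T\mathcal L_\omega=\partial_X\mathcal L_k,\quad \bar u_T+\gamma_X=0,\quad k_T+\omega_X=0 .$$
The first is the averaged mass law of [1]. Given the other three, the second is equivalent to
$$\partial_T(\bar u\mathcal L_\gamma+k\mathcal L_\omega)=\partial_X(\bar u\mathcal L_{\bar u}+k\mathcal L_k-\mathcal L),$$
which is the averaged momentum law of [1]. The characteristic velocities are the roots of
$$\mathcal P(\lambda)=\det[\partial_i\partial_j\mathcal L],\qquad \partial_1=\partial_{\bar u}+\lambda\partial_\gamma,\quad \partial_2=\partial_k+\lambda\partial_\omega .$$
Set $\sigma=\lambda-\omega_{0,k}$ and
$$\Delta=(\lambda-\Omega'(\bar u))^2-g\Omega''(\bar u),\qquad \Lambda=\partial_1\omega_0=\partial_{\bar u}\omega_0\big|_\rho+\tfrac12(\alpha-1)r(\lambda-\Omega'(\bar u)).$$
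For bounded $\lambda$, differentiating (7) gives
$$\partial_1^2\mathcal L=-\frac{\Delta}{f''}-\frac{\Lambda^2}\beta+O(I),\qquad \partial_1\partial_2\mathcal L=\frac{\Lambda\sigma}\beta+O(I),$$
$$\partial_2^2\mathcal L=-\frac{\sigma^2}\beta+I\omega_{0,kk}+O(I|\sigma|+I^2).$$
Hence
$$f''\beta\,\mathcal P=\Delta\sigma^2-I\omega_{0,kk}(\beta\Delta+f''\Lambda^2)+O(I|\sigma|+I^2).$$
Suppose that $\Delta\neq0$ at $\lambda=\omega_{0,k}$. Two roots $\lambda_{1,2}$ are then real and close to the zeros of $\Delta$. The other two are
$$\lambda_{3,4}=\omega_{0,k}\pm\sqrt{I\omega_{0,kk}\tilde\omega_2}+O(I),\qquad \tilde\omega_2=\beta+\frac{f''\Lambda^2}{\Delta}\bigg|_{\lambda=\omega_{0,k}}, \tag{8}$$
provided the radicand is nonzero. Thus (6) and (8) give the index $\Delta_{\rm SPMI}=\operatorname{sgn}(\omega_{0,kk}\tilde\omega_2)$ of [1] in closed form.

### 2.3 Modulational instability of two-phase wavetrains

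Perturb $U$ by $z_+e^{i(\mu x-\varpi t)}+(z_-e^{i(\mu x-\varpi t)})^*$, where $\mu$ is real and $z_\pm(\theta)$ are periodic. Linearization gives $\mathcal H(\mu,\varpi)z=0$, with
$$\mathcal H=\begin{pmatrix}H_+&f''U^2\\f''U^{*2}&H_-\end{pmatrix},\qquad H_\pm=\Omega(\bar u\pm(kD+\mu))-\gamma\mp(\omega D+\varpi)+f'+f''|U|^2 .$$
Here $f'$ and $f''$ are evaluated at $|U|^2$. A solution with $\operatorname{Im}\varpi>0$ means spectral instability.

**Theorem 1.** *Assume (H) and (5). Assume also that $\beta$, $\Delta|_{\lambda=\omega_{0,k}}$ and $\omega_{0,kk}\tilde\omega_2$ are nonzero. Fix a sufficiently small $a>0$. Near $(\mu,\varpi)=(0,0)$, the operator $\mathcal H$ has a kernel exactly on four curves $\varpi_j=\lambda_j\mu+O(\mu^2)$. If $\Delta_{\rm SPMI}=1$, all four are real. If $\Delta_{\rm SPMI}=-1$, the two-phase wave is spectrally unstable.*

*Proof.* The operator $\mathcal H_0=\mathcal H(0,0)$ is the complexified Hessian of $\mathcal S$. On the symmetric subspace used above it is invertible, because $\beta I\ne0$. On the complementary subspace its kernel has dimension two at $a=0$, and so at most two for small $a$. The phase and translation symmetries supply two elements, so the kernel is spanned by
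$$\varphi_j=(Z_jU,-(Z_jU)^*),\qquad Z_1=1,\quad Z_2=D .$$
For real $\lambda$, expand $\mathcal H(\mu,\lambda\mu)=\mathcal H_0+\mu\mathcal H_1+\frac12\mu^2\mathcal H_2+\cdots$. Differentiating the profile equation along $\partial_j$ gives
$$\mathcal H_0(\partial_jU,\partial_jU^*)=-\mathcal H_1\varphi_j .$$
Lyapunov–Schmidt reduction onto the kernel therefore produces a $2\times2$ matrix with no term of order $\mu$. The coefficient of $\mu^2$ is
$$\big\langle(Z_iU)^*\Omega''Z_jU\big\rangle+2\operatorname{Re}\big\langle(\partial_jU)^*(\Omega'-\lambda)Z_iU\big\rangle,$$
with $\Omega'$ and $\Omega''$ evaluated at $\bar u+kD$. This equals $\partial_i\partial_j\mathcal L$, because $\partial_i\mathcal L=\langle U^*(\Omega'-\lambda)Z_iU\rangle$.

The reduced determinant is thus
$$\mu^4\mathcal P(\varpi/\mu)+O\big((|\mu|+|\varpi|)^5\big).$$
It is analytic in $\varpi$. It is real for real $\varpi$, since $\mathcal H$ is then self-adjoint. By Section 2.2, $\mathcal P$ has degree four and simple roots. Rouché's theorem gives the four curves, and conjugation symmetry shows that $\varpi_j$ is real when $\lambda_j$ is. The conclusion follows from (8). ∎

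## 3 Nonlinear stability of one-phase wavetrains

From now on $D=-i\partial_x$, and $\chi$ is the indicator function of $[-1,1]$.

### 3.1 Separated phase velocities

Suppose that a velocity $c_0$ separates the two branches uniformly:
$$|N(k)-c_0k|\le(1-\delta)S(k)\quad\text{for all }k\text{ and some }\delta>0. \tag{9}$$
This is Landau's criterion in the frame moving with velocity $c_0$.

**Theorem 2.** *Assume (H) and (9). Assume also that $m=2n$ is even and that $M(k)\ge ck^2(1+|k|)^{2n-2}$. If $\|v(0)\|_{H^n(\mathbb R)}$ is small enough, the solution of (2) is global and*
$$\sup_{t}\big(\|\eta(t)\|_{H^n}+\|v_x(t)\|_{H^{n-1}}\big)\le C\|v(0)\|_{H^n}.$$

*Proof.* Equation (2) is locally well posed in the algebra $H^n$, and it conserves
$$\mathcal E=\int v^*(L(D)-c_0D)v+G(\eta)\,dx. \tag{10}$$
While $1+v$ stays away from zero, continuity in time lets us write $1+v=e^w$ with $w=p+iq\in H^n$. Put $X^2=\|p\|_{L^2}^2+\|w_x\|_{H^{n-1}}^2$, and suppose that $X$ is small. The phase $q$ itself need not be small.

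Write $L(k)-c_0k=c_1k+k^2\Xi(k)$, where $|\Xi|+|\Xi'|\le C(1+|k|)^{2n-2}$. For $\phi=\chi(D)q$ we have
$$\|w-i\phi\|_{H^n}+\|\widehat{\phi_x}\|_{L^1}\le CX .$$
Hence $v_x=e^{i\phi}z$, where $z=e^{w-i\phi}w_x=w_x+O(X^2)$ in $H^{n-1}$. For $z_\vartheta=e^{i\vartheta\phi}z$ and $0\le\vartheta\le1$, the mean value theorem applied to $\Xi$ gives
$$\Big|\frac d{d\vartheta}\int z_\vartheta^*\,\Xi(D)z_\vartheta\Big|=\Big|\int z_\vartheta^*[\Xi(D),\phi]z_\vartheta\Big|\le C\|\widehat{\phi_x}\|_{L^1}\|z_\vartheta\|_{H^{n-1}}^2\le CX^3 .$$
Moreover,
$$\int v^*Dv=\int(e^{2p}-1)q_x=\int w^*Dw+O(X^3),\qquad \int G(\eta)=2g\int p^2+O(X^3).$$
Therefore
$$\mathcal E=\int\Big[(M+2g)|\hat p|^2+M|\hat q|^2+2(N-c_0k)\operatorname{Re}(i\hat p^*\hat q)\Big]dk+O(X^3).$$
By (9), the last term in the bracket is at most $1-\delta$ times the sum of the first two. So $\mathcal E$ is comparable to $X^2$, and a continuity argument gives $X(t)\le CX(0)$.

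In particular, $|1+v|$ stays close to one. This prevents blow-up in $H^n$ and gives the stated estimate. ∎

### 3.2 Explosive triads

An *explosive triad* consists of points $\xi_j=(k_j,\omega_0(k_j))$, with $k_j\ne0$, such that
$$\xi_1+\xi_2+\xi_3=0 .$$
We allow $\xi_1=\xi_2$. No such triad exists under (9), because then $\omega_0(k)>c_0k$ for all $k\neq0$.

Let $\Gamma\subset\mathbb R^2$ be the additive group generated by the triad. We call the triad *isolated* if $\xi_j\ne2\xi_i$ for all $i,j$, and $\mathcal D(\xi)\neq0$ for every $\xi\in\Gamma$ other than $0,\pm\xi_1,\pm\xi_2,\pm\xi_3$.

Insert the modes (4), with amplitudes $b_j$ and $r_j=r(k_j)$, into the quadratic terms of (3). The coefficients of $b_1^*b_2^*$ in $p^2$, $q^2$ and $pq$ are $2r_1r_2$, $-2$ and $i(r_1+r_2)$. Since the amplitude is read off from $(p+irq)/(2r)$, the resonant part of (3) is
$$\dot b_l=iJ_l\,b_i^*b_j^*,\qquad \{i,j,l\}=\{1,2,3\}, \tag{11}$$
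where
$$J_l=\frac{gJ}{r_l},\qquad J=r_1+r_2+r_3-\alpha r_1r_2r_3 .$$
If $\xi_1=\xi_2$, then $b_1=b_2$ denotes a single amplitude and $J_3$ is halved.

Because $0<r_j<1$, we have **$J>0$ whenever $\alpha\le3$**, for every dispersion relation. This includes the cubic nonlinearity. If $J\ne0$, system (11) has the explosive solution
$$b_l=\frac{iB_l}{s},\qquad B_l=-\frac{\operatorname{sgn}J}{\sqrt{J_iJ_j}},\qquad s=\tau-t. \tag{12}$$

**Theorem 3.** *Assume (H), and suppose that there is an isolated explosive triad with $J\ne0$. Then there are $T_0,\delta_0,c>0$ such that, for every large $T$, equation (2) has a solution $v\in C([0,T-T_0];H^\infty(\mathbb R))$ satisfying*
$$\|v(0)\|_{L^\infty}\le CT^{-1},\qquad \|v(0)\|_{H^j}\le C_jT^{-1/3}\quad\text{for all }j,$$
*and*
$$\big|\,|\psi(x,T-T_0)|^2-\rho\,\big|\ge\delta_0\quad\text{on a set of measure at least }cT^{5/6}.$$
*If $k_1/k_2$ is rational, the same amplitude $\delta_0$ is also reached from data of a fixed period whose derivatives of every order are $O(T^{-1})$.*

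The proof occupies the next two subsections. We let the blow-up time $\tau$ in (12) depend on $x$, correct the result to high order, and then control the error.

### 3.3 An approximate solution

**Formal series.** Let $s=\tau(x)-t$, and consider polynomials in $s$, $s^{-1}$, $\log s$, $\tau'$, $\tau'',\dots$. Give $s$ the weight $-1$, $\log s$ the weight $0$, and $\tau^{(j)}$ the weight $\frac43j-1$. Then $\partial_t$ raises the weight by $1$, and $\partial_x$ raises it by $\frac43$.

For a constant matrix $\mathcal K$ and a polynomial $F$ of weight $\mu+1$, the equation
$$b_t-s^{-1}\mathcal Kb=F \tag{13}$$
has a polynomial solution of weight $\mu$. To see this, take a term $A\,s^{j-1}\pi(\log s)$ of $F$, where $A$ depends only on $x$. The ansatz $b=A\,s^j\tilde\pi(\log s)$ gives $\tilde\pi'+(j+\mathcal K)\tilde\pi=-\pi$, which always has a polynomial solution.

We seek
$$1+V=e^{i\phi}(1+y),\qquad y=\sum_{\xi=(K,W)\in\Gamma}y_\xi\,e^{i(Kx-Wt)},$$
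where $\phi$ and $y_\xi$ are series of such polynomials in increasing weight, and $\phi$ and $y_0$ are real. Equation (2) becomes
$$R:=iy_t-\phi_t(1+y)-e^{-i\phi}L(D)e^{i\phi}(1+y)-G'(\eta)(1+y)=0 .$$
On the coefficient of $e^{iKx}$, the operator $e^{-i\phi}L(D)e^{i\phi}$ is replaced by the series $\sum_jL^{(j)}(K)(D+\phi_x)^j/j!$. Let $\langle\cdot\rangle$ now denote the coefficient with $\xi=0$.

Split $y$ into the triad amplitudes $b$, the mean $y_0$ and the remainder $y_\perp$. The remainder includes the other linear branch at $\pm\xi_j$. Define the *level* of a term of $y$ to be its weight, and the level of a term of $\phi$ to be its weight plus one.

At level one, take $b$ from (12). The other unknowns start at level two. For $\mu=\frac43,\frac53,2,\dots$, determine the terms of level $\mu$ in the following order.

1. The linear part of (3) is invertible on $y_\perp$, since the triad is isolated. All other terms in these equations are nonlinear or contain a slow derivative. So $y_\perp$ at level $\mu$ is determined by lower levels.

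2. In place of $\operatorname{Im}\langle R\rangle=0$, impose $\operatorname{Im}\langle(1+y^*)R\rangle=0$. This is the mass balance
$$\partial_t\big(2y_0+\langle|y|^2\rangle\big)=2\operatorname{Im}\big\langle(1+y^*)e^{-i\phi}L(D)e^{i\phi}(1+y)\big\rangle .$$
Each term on the right contains an $x$-derivative of some $y_\xi$, or at least two $x$-derivatives of $\phi$, because the remaining terms are real. At weight $\mu+1$ the right side therefore involves only levels below $\mu$. Equation (13) with $\mathcal K=0$ gives $y_0$.

3. The equation $\operatorname{Re}\langle R\rangle=0$ at weight $\mu$ has the form $\phi_t=-2gy_0+(\text{lower levels})$. It gives $\phi$.

4. The resonant equations at weight $\mu+1$ have the form (13). Here $s^{-1}\mathcal K$ is the linearization of (11) about (12), viewed as a real system. The forcing involves $b$ at levels below $\mu$ and the other unknowns at levels up to $\mu$. This gives $b$.

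Only finitely many $\xi$ occur at each level, so there are no small divisors. Steps 1, 3 and 4 give $R=i\operatorname{Im}\langle R\rangle$, and step 2 then gives $R=0$. At level two we may take $2y_0=-\langle|y|^2\rangle$ and $\phi=\text{const}/s$. Thus no term of weight one contains a logarithm.

**Estimates.** Truncate the series at an integer level $\mu_*\geq3$, and call the result $V$. Choose
$$\tau(x)=(T^{8/3}+x^2)^{3/8},\qquad 0\le t\le T-T_0,\qquad \epsilon(t)=\frac1{T-t}.$$
Let $\|\cdot\|$ be the norm of the Wiener algebra, that is, the total mass of the Fourier transform as a measure. It dominates the supremum norm and is unchanged by multiplication by $e^{iKx}$. All constants below are independent of $T$ and of $T_0\geq2$.

We have $|\tau^{(j)}|\le C\tau^{1-4j/3}$ and $s\le\tau$. A monomial $A$ of weight $\mu$ therefore satisfies $|A|\le Cs^{-\mu'}$. Here $\mu'=\mu$ if $A$ contains no logarithm, and $\mu'=\mu-\frac16$ otherwise. In every case that we need, $\mu'\ge1$.

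Put $\ell=T^{5/6}(T-t)^{1/2}\le T^{4/3}$. Since $\tau\geq T$ and $|\tau''|\le CT^{-5/3}$, we have
$$|\tau'|\le CT^{-5/6}(\tau-T)^{1/2}\le Cs/\ell .$$
Also $\tau^{-4/3}\le1/\ell$. It follows that $|A_x|\le Cs^{-\mu'}/\ell$.

Next, $s\ge c\epsilon^{-1}(1+x^2/\ell^2)$ for $|x|\le T^{4/3}$, and $s\ge c|x|^{3/4}$ elsewhere. Hence $\int s^{-2\mu'}dx\le C\ell\epsilon^{2\mu'}$, and
$$\|A\|\le C\|A\|_{L^2}^{1/2}\|A_x\|_{L^2}^{1/2}\le C\epsilon^{\mu'}. \tag{14}$$

Write (2) as $v_t=-iLv+\mathcal G(v)$, and let $E=V_t+iLV-\mathcal G(V)$ be the residual. All its terms of weight at most $\mu_*$ cancel. The order-$j$ Taylor remainder of $L$, acting on an envelope $A$, is bounded by $C(\|\partial_x^jA\|+\|\partial_x^{j+m}A\|)$. That of the analytic function $G'$ is bounded by $C\|\eta\|^j$. Taking $j$ large and using (14), we obtain
$$\|E\|\le C\epsilon^{\mu_*},\qquad \|(1+|D|)^mV\|\le C_0\epsilon+C\epsilon^{7/6}. \tag{15}$$
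The constant $C_0$ comes from the terms of weight one, so **it does not depend on $\mu_*$**. Once $\mu_*$ is chosen, we take $T_0$ so large that the two bounds in (15) are at most $\epsilon^2$ and $2C_0\epsilon$.

At $t=0$ we have $s=\tau$, so $V$ and each of its $x$-derivatives are $O(\tau^{-1})$. Since $\|\tau^{-1}\|_{L^2}=CT^{-1/3}$, the data $v(0)=V(0)$ satisfy the bounds in Theorem 3.

### 3.4 Control of the error

Equation (2) is locally well posed for small data in the Wiener algebra. Sobolev regularity persists while the solution stays small there. The error $w=v-V$ satisfies
$$w_t=\mathcal Aw+\mathcal Bw+F,\qquad w(0)=0,$$
where
$$\mathcal A=-iL+\mathcal G'(0),\qquad \mathcal B=\mathcal G'(V)-\mathcal G'(0),\qquad \|F\|\le\|E\|+C\|w\|^2 .$$
The operator $\mathcal B$ has norm $O(\epsilon)$. The group $e^{t\mathcal A}$ preserves
$$|w|_*=\|\operatorname{Re}w+ir(D)\operatorname{Im}w\|\le2\|w\| .$$
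However, $|w|_*$ does not control the low-frequency phase $\zeta=\chi(D)\operatorname{Im}w$. It gives only
$$\|w-i\zeta\|+\|\zeta_x\|+\|\chi(D)\operatorname{Im}\mathcal Aw\|\le C|w|_* . \tag{16}$$

We remove the effect of $\zeta$ using gauge invariance, which gives $\mathcal G'(V)[i\zeta(1+V)]=i\zeta\mathcal G(V)$ and $\mathcal G'(0)[i\zeta]=0$. With these identities, $z=w-i\zeta V$ satisfies
$$z_t=\mathcal Az+\mathcal B(z-i\zeta)-i\zeta_tV+[L,\zeta]V-i\zeta E+F. \tag{17}$$
Set $Y=|z|_*+\epsilon\|\zeta\|$. By (15) and (16),
$$|w|_*+\|z-i\zeta\|+\|\zeta_x\|\le CY,\qquad \|w\|\le CY/\epsilon .$$
Applying $\chi(D)\operatorname{Im}$ to the equation for $w$ gives $\|\zeta_t\|\le C(Y+\|F\|)$. Since $\hat\zeta$ is supported in $[-1,1]$, the mean value theorem applied to $L$ gives
$$\|[L,\zeta]V\|\le C\|\zeta_x\|\,\|(1+|D|)^mV\|\le C\epsilon Y .$$
The forcing in (17) is therefore at most $C(\epsilon Y+\|F\|)$. So is the rate of change of $\epsilon\|\zeta\|$, because $\epsilon_t=\epsilon^2$. Duhamel's formula and Gronwall's inequality yield
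$$Y(t)\le C\int_0^t\Big(\frac{\epsilon(t)}{\epsilon(t')}\Big)^{C_1}\|F(t')\|\,dt',$$
where $C_1$ is independent of $\mu_*$.

Choose an integer $n\ge3$ with $2n>C_1+1$, and set $\mu_*=2n$. As long as $\|w\|\le\epsilon^n$, we have $\|F\|\le C\epsilon^{2n}$. Then $Y\le C\epsilon^{2n-1}$, and
$$\|w\|\le C\epsilon^{2n-2}\le\tfrac12\epsilon^n$$
if $T_0$ is large. By continuity, the solution exists and satisfies $\|w\|\le\epsilon^n$ up to $t=T-T_0$.

At that time, uniformly in $x$,
$$\eta=s^{-1}\Theta(x)+O(T_0^{-7/6}).$$
By (4) and (12), $\Theta$ is a nonzero trigonometric polynomial with wavenumbers $\pm k_j$. The moduli of its coefficients do not depend on $T$ or $T_0$. Hence $|\Theta|$ is bounded below on a fixed fraction of every sufficiently long interval. Moreover, $s\le2T_0$ for $|x|\le T^{5/6}$. Fixing $T_0$ large gives the lower bound in Theorem 3.

For periodic data, take $\tau\equiv T$. The monomials are then independent of $x$, so (14) is immediate and the rest of the proof is unchanged. ∎

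## 4 Examples

As in [1], we take the cubic nonlinearity. Then $J>0$ for every triad.

### 4.1 NLS with third-order dispersion

For $\Omega(\xi)=\xi^3/6$, condition (H) holds exactly when $\bar u>0$, and
$$c_\pm(k)=\frac{\bar u^2}2+\frac{k^2}6\pm\sqrt{\bar u\rho+\frac{\bar u^2k^2}4}.$$
The equation $c_+(k)=c_-(2k)$ has the positive solution given by
$$k^2=5\bar u^2+4\sqrt{\bar u^4+\bar u\rho}.$$
Let $c$ be the common velocity. Then $\xi_1=\xi_2=(k,ck)$ and $\xi_3=-2\xi_1$ form an explosive triad.

The function $c_+$ is strictly increasing. The function $c_-$ is convex in $k^2$, and $c_-(0)<c$. Each therefore takes the value $c$ only once, so the triad is isolated.

**Corollary 4.** *For all $\bar u>0$ and $\rho>0$, the one-phase wave is linearly stable but nonlinearly unstable, under both localized and $2\pi/k$-periodic perturbations.*

### 4.2 NLS with fourth-order dispersion

Let $\Omega$ be a convex polynomial with $\Omega''(\bar u)>0$, and take $c_0=\Omega'(\bar u)$. Strict convexity gives $|N-c_0k|<M<S$ for $k\neq0$. The ratio $|N-c_0k|/M$ tends to zero as $k\to0$ and as $|k|\to\infty$. Thus (9) holds, and Theorem 2 applies.

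In particular, this covers $\Omega(\xi)=\xi^4/24$ with $\bar u\ne0$. For $\bar u=-1$, $\rho=\frac52$ and $k=2$, the formulas of Section 2 give
$$r=\tfrac12,\quad \omega_0=\tfrac53,\quad \omega_{0,k}=\tfrac34,\quad \omega_{0,kk}=\tfrac{33}{160},\quad M_2=\nu=\tfrac{44}3,$$
$$\mathcal D(2k,2\omega_0)=\tfrac{220}3,\quad \beta=-\tfrac{147}{88},\quad \Delta=-\tfrac{59}{144},\quad \Lambda=\tfrac7{24}.$$
Condition (5) holds, because for $K\ge6$ we have $\omega_0(K)\ge L(K)>\frac56K$ and $N(K)-S(K)<0$. Since $\beta$ and $\Delta$ are negative, $\Delta_{\rm SPMI}=-1$.

**Corollary 5.** *For convex polynomial dispersion, every one-phase wave with $\Omega''(\bar u)>0$ is nonlinearly stable. For fourth-order dispersion, such a wave can be a limit of spectrally unstable two-phase waves.*

A negative index therefore does not imply nonlinear instability of the one-phase wave.

### 4.3 Water waves and dispersion of odd order

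Up to a change of frame and phase, the water wave model of [1] has the smooth dispersion relation
$$\Omega(\xi)=-\operatorname{sgn}(\xi)\sqrt{\xi\tanh\xi}.$$
Its derivative is even and strictly increasing on $(0,\infty)$, where $\Omega''>0$. For $\bar u>0$, it follows that $M$ is strictly increasing on $(0,\infty)$. So (H) holds, and $S$ has a finite positive limit $S_\infty$.

**Corollary 6.** *Let $\Omega$ be the water wave dispersion relation or any polynomial of odd degree $d\ge3$. Then every one-phase wave satisfying (H) is nonlinearly unstable under localized perturbations, in the sense of Theorem 3.*

*Proof.* We must find an isolated triad. In the polynomial case, reflect $x$ so that the leading coefficient $a$ is positive. For water waves, put $a=-1$ and $d=\frac12$. In both cases, as $|k|\to\infty$,
$$\omega_0(k)\sim N(k)\sim a\operatorname{sgn}(k)|k|^d,\qquad d\ne1. \tag{18}$$

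Let $F(K,\kappa)=\omega_0(K)+\omega_0(\kappa)+\omega_0(-K-\kappa)$, so that $F(K,0)=2S(K)>0$. For fixed $\kappa$ and $K\to\infty$:

- For polynomials, $F=(O(1)-ad\kappa)K^{d-1}$, with $O(1)$ bounded independently of $\kappa$ in the limit.
- For water waves, $F\to2S_\infty+\omega_0(\kappa)$.

There is thus a fixed $\kappa_1$ with $F(K,\kappa_1)<0$ for all large $K$. Let $\kappa(K)\in(0,\kappa_1)$ be the least positive root of $F(K,\cdot)$. It defines a triad with wavenumbers $K$, $\kappa$ and $-K-\kappa$. For large $K$, none of these is twice another.

The function $\kappa(K)$ is definable in the real exponential field. Every such function of one variable is analytic outside a finite set [15], so $\kappa$ is analytic for $K>K_0$. It is not constant there. Otherwise the analytic function $F(\cdot,\kappa)$ would vanish on $(0,\infty)$, whereas $F(0,\kappa)=2S(\kappa)>0$.

For integers $n_1,n_2$, put $\xi=n_1\xi_1+n_2\xi_2$. Then $\mathcal D(\xi)$ is analytic in $K>K_0$. Suppose that it vanishes identically. After changing the sign of $\xi$ if necessary,
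$$\omega_0(n_1K+n_2\kappa)=n_1\omega_0(K)+n_2\omega_0(\kappa)$$
along a sequence $K\to\infty$. By (18), $|n_1|\le1$.

If $n_1=0$, then $\mathcal D(n_2\kappa,n_2\omega_0(\kappa))$ vanishes on an interval of $\kappa$, and hence for all $\kappa>0$. Letting $\kappa\to\infty$ and using (18) gives $|n_2|\le1$.

If $n_1=\pm1$, write $\xi=\xi_1+j\xi_2$ or $\xi=\xi_3+j\xi_2$. For $j\ne0$, the mean value theorem gives $\omega_0'(\tilde k)=\omega_0(\kappa)/\kappa$ at points with $|\tilde k|\to\infty$. For polynomials, the left side tends to infinity while the right side is bounded. For water waves, the left side tends to zero while $\omega_0(\kappa)\to-2S_\infty$ and $\kappa<\kappa_1$. Both are impossible, so $j=0$.

Thus $\mathcal D(\xi)$ vanishes identically only for $\xi\in\{0,\pm\xi_1,\pm\xi_2,\pm\xi_3\}$. The triad is therefore isolated for all large $K$ outside a countable set. ∎

## 5 Discussion and Conclusions

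Under explicit nondegeneracy conditions, the index of [1] decides the modulational stability of small two-phase waves. It does not decide the nonlinear stability of the one-phase wave. With fourth-order dispersion, the one-phase wave is stable even when the index is negative. With odd-order or water wave dispersion, arbitrarily small localized perturbations change its density by a fixed amount, although the linearization has no unstable spectrum.

The two mechanisms meet at the second-harmonic resonance $\mathcal D(2k,2\omega_0)=0$, where the index is singular. When the resonance joins opposite branches, so that $\nu=-S(2k)$, it is an explosive triad. The numerator in the last term of (6) then equals $(M_2+2g)J^2$.

Several questions remain open. Theorems 2 and 3 do not cover every dispersion relation, since the two branches may overlap in phase velocity without forming an explosive triad. A positive index gives stability only near the origin of the spectrum. The discrete NLS equation, also considered in [1], lies outside our assumptions.
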